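\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\nr}[1]{\lVert #1\rVert}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\tq}{\,;\,}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\DeclareMathOperator{\id}{id}

\title{Sharp homotopy invariance of complexity\\ for tiling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
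It is proved that homotopy equivalent tiling spaces with finite local complexity have equivalent complexity functions, and the optimal constants in this equivalence are determined. Neither repetitivity nor aperiodicity is assumed. For uniquely ergodic spaces the upper and lower bounds meet, so that the leading coefficient of the complexity is controlled as well as its exponent. For example, $\liminf P(n)/n$ and $\limsup P(n)/n$ are flow invariants of uniquely ergodic $\Z$-subshifts; the first is shown not to be a flow invariant of minimal subshifts. A companion theorem is given for repetitivity. Finally, every homeomorphism of tiling spaces is isotopic to one which preserves all canonical transversals, as conjectured by Julien, and homotopy equivalent aperiodic tiling spaces are homeomorphic.
\end{abstract}

\tableofcontents

\section{Introduction}

A tiling of $\R^d$ has \emph{finite local complexity} (FLC) when it contains, up to translation, finitely many patches of each size. The number $p(r)$ of its patches of radius $r$ is its complexity function. The tilings which look locally like a given one form a compact space, on which $\R^d$ acts by translation. When the tiles are coloured unit cubes, this space is the suspension of a $\Z^d$-subshift, and two subshifts with homeomorphic suspensions are called flow equivalent. The question studied here is: \emph{how much of the complexity function is determined by the topology of the tiling space?}

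Julien~\cite{Jul} proved that if two aperiodic, repetitive, FLC tiling spaces are homeomorphic, then
\begin{equation}\label{eq:julien}
 c\,p(mr)\le p'(r)\le C\,p(Mr)
\end{equation}
for large $r$ and some constants $c,C,m,M>0$. The exponent of a polynomial complexity function is therefore a topological invariant. The four constants are not identified, however, so that \eqref{eq:julien} gives no information on the leading coefficient.

In this paper we find the best constants. We also remove the assumptions of aperiodicity and repetitivity, and replace the homeomorphism by a homotopy equivalence.

Two ingredients enter the statement. First, $p$ has to be normalised, because it depends on a choice of marked points in the tiles. We use the \emph{volume} $v(r)$ of the set of patches of radius $r$. It agrees with $p$ up to bounded factors and a bounded shift of $r$, and for a subshift it interpolates the usual word count. Second, a continuous map $f$ between tiling spaces satisfies $f(T-x)=f(T)-f_T(x)$ for a continuous cocycle $f_T(x)$. Integrating over $T$ against an ergodic measure $\mu$ gives a linear map $A_\mu$, the Ruelle--Sullivan matrix of $f$.

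\begin{thm*}[Theorem~\ref{thm:main}]
Let $f:\Omega\to\Omega'$ be a homotopy equivalence between FLC tiling spaces. The matrices $A_\mu$ are invertible, and for all small $\eps>0$ and all large $r$,
\[
 (c-\eps)\,v\big((m-\eps)r\big)\le v'(r)\le (C+\eps)\,v\big((M+\eps)r\big),
\]
where, $\mu$ ranging over the ergodic measures,
\begin{gather*}
 c=\inf|\det A_\mu|,\qquad C=\sup|\det A_\mu|,\\
 m=\inf\nr{A_\mu}^{-1},\qquad M=\sup\nr{A_\mu^{-1}}.
\end{gather*}
\end{thm*}

Two comments on these constants:
\begin{enumerate}
\item None of them can be improved, even for homeomorphisms between aperiodic repetitive spaces (Proposition~\ref{prop:opt}).
\item The norms used to define patches in $\Omega$ and in $\Omega'$ are arbitrary. If $\Omega$ is uniquely ergodic, then $c=C$, and $m=M=1$ for a suitable norm on the target.
\end{enumerate}
The second comment yields numerical invariants. In dimension one, with $P(n)$ the number of words of length $n$, they read as follows.

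\begin{cor*}[Corollary~\ref{cor:ue} and Proposition~\ref{prop:counter}]
The numbers $\liminf P(n)/n$ and $\limsup P(n)/n$ are invariants of flow equivalence for uniquely ergodic $\Z$-subshifts. The first is not an invariant for minimal subshifts in general.
\end{cor*}

The same matrices control the repetitivity function (Theorem~\ref{thm:repet}).

The last theorem concerns the maps themselves. A map is \emph{local} if each bounded part of $f(T)$ is determined exactly by a bounded part of $T$. The proof of \eqref{eq:julien} in \cite{Jul} straightens a homeomorphism along one transversal, and that paper ends with the conjecture that all transversals can be straightened at once.

\begin{thm*}[Theorem~\ref{thm:rigid}]
Every homeomorphism between FLC tiling spaces is isotopic to a homeomorphism which is local, and which therefore sends each canonical transversal to a canonical transversal. Every homotopy equivalence between aperiodic FLC tiling spaces is homotopic to such a homeomorphism.
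\end{thm*}

Several earlier results are close to ours. Frank and Sadun~\cite{FS} compared complexity functions under topological conjugacy. The growth type of complexity is also known as an invariant of \'etale groupoids~\cite{Nek,MB}. Rand and Sadun~\cite{RS} approximated continuous maps by local maps, which need not be injective. The closest work is that of Julien and Sadun~\cite{JS}. For aperiodic, minimal and \emph{uniquely ergodic} spaces, they showed that the Ruelle--Sullivan matrix~\cite{KP} of a homeomorphism is invertible and measures its distortion at large scale, and that a map with invertible matrix is homotopic to a shape change followed by a local derivation. In that setting their results give a version of the last theorem up to homotopy, and they offer another route to the uniquely ergodic case of the first. In dimension one, the straightening of homeomorphisms goes back to Parry and Sullivan~\cite{PS}, see also~\cite{BCE}. A rigidity theorem for toroidal solenoids is proved in~\cite{CHL}. Lastly, the determinant plays a similar role in the entropy formula for Kakutani equivalence~\cite{dJR,Aus}.

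\section{Preliminaries}\label{sec:prelim}

\subsection{Tilings and tiling spaces}

Fix any norm on $\R^d$. The closed ball of radius $r$ about $0$ is written $B_r$, and $|E|$ is the Lebesgue measure of a set $E$.

A \emph{tile} is a subset of $\R^d$ homeomorphic to a closed $d$-ball, possibly labelled. A \emph{tiling} is a covering of $\R^d$ by tiles with disjoint interiors, which are translates of finitely many prototiles. A \emph{patch} is a non-empty finite subset of a tiling, and $T\cap K$ is the set of tiles of $T$ which meet $K$. Two tilings \emph{agree on} $K$ if $T\cap K=T'\cap K$; for $K=B_r$ we write $T=_rT'$. A sequence $T_n$ converges to $T$ when
\begin{equation}\label{eq:conv}
 T_n=_{r_n}T-x_n\quad\text{for some } x_n\to0 \text{ and } r_n\to\infty .
\end{equation}

\begin{defin}
A \emph{tiling space} is a non-empty, closed, translation invariant set $\Omega$ of tilings such that, for each $r$, the patches $T\cap B_r$ with $T\in\Omega$ fall into finitely many translation classes. It is \emph{aperiodic} if $\R^d$ acts freely on it, and \emph{repetitive} if the action is minimal.
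\end{defin}

Thus FLC is always assumed, and $\Omega$ is compact and metrizable. There is $\eps_0>0$ such that the interior of each prototile meets all its translates by vectors of $B_{2\eps_0}$. Hence
\begin{equation}\label{eq:sep}
 \text{if a tiling contains } t \text{ and } t-x, \text{ with } \nr x\le2\eps_0, \text{ then } x=0 .
\end{equation}
In particular, the periods of a tiling form a discrete group.

\subsection{Local maps, boxes and transversals}

A function $u$, defined on a subset of $\Omega$, is \emph{local} if there is $\rho$ such that $T_1=_\rho T_2$ implies $u(T_1)=u(T_2)$. A subset of $\Omega$ is local if its indicator function is. By \eqref{eq:conv}, a local function on an open set is continuous as soon as it is continuous along orbits. A continuous map $f:\Omega\to\Omega'$ is \emph{local} if for each $r$ there is $\rho$ such that $T_1=_\rho T_2$ implies $f(T_1)=_rf(T_2)$.

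For a continuous function $s:\Omega\to\R^d$, the map $T\mapsto f(T)-s(T)$ is written $f-s$. It is local if $f$ and $s$ are.

A \emph{cylinder} is the set $Z$ of tilings in $\Omega$ which contain a given patch. It is compact. For large $\rho$, the relation $=_\rho$ cuts it into finitely many cylinders of small diameter, so it is totally disconnected. If $U$ is an open ball about $0$ of radius at most $\eps_0$, then by \eqref{eq:conv} and \eqref{eq:sep} the map $(\xi,x)\mapsto\xi-x$ is a homeomorphism from $Z\times U$ onto an open set $Z-U$, called a \emph{box}. Boxes are local sets and form a basis of the topology. The \emph{coordinate} $\pi(\xi-x)=x$ is a local function. If \eqref{eq:conv} holds and $T$ is in the box, then $\pi(T_n)=\pi(T)+x_n$ for large $n$.

A \emph{canonical transversal}~\cite{Jul} is a local set $\Xi$ such that, for all $T$, the set $\{x\tq T-x\in\Xi\}$ is uniformly discrete and relatively dense. The basic example $\Xi_0$ is obtained by marking an interior point of each prototile: it is the set of tilings with a marked point at the origin.

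\subsection{Complexity}

The usual complexity function $p(r)$ is the number of patches $T\cap B_r$ with $T\in\Xi_0$. The following variant requires no marked points.

A patch $Q$ has no periods, so $x\mapsto Q-x$ identifies $\R^d$ with its translation class. This puts a Lebesgue measure on each class, hence on the set of all patches.

\begin{defin}
Let $\Gamma_r=\{T\cap B_r\tq T\in\Omega\}$, where translates are \emph{not} identified. The \emph{volume complexity} $v(r)$ is the measure of $\Gamma_r$.
\end{defin}

For polyhedral tiles, $\Gamma_r$ is one of the branched manifolds used in~\cite{BDHS} to approximate $\Omega$. Its volume will be estimated by moving a window over a few tilings. A \emph{sample of radius $r$} is a finite family $(T_i,E_i)$, with $T_i\in\Omega$ and $E_i\subset\R^d$ measurable, such that each $T\in\Omega$ satisfies $T=_rT_i-x$ for some $i$ and some $x\in E_i$. It is \emph{exact} if the pair $(i,x)$ is always unique.

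\begin{lem}\label{lem:sample}
Exact samples of each radius exist. If $u\ge0$ is a Borel function on $\Omega$ which only depends on $T\cap B_r$, then for any sample of radius $r$,
\begin{equation}\label{eq:sample}
 \int_{\Gamma_r}u\le\sum_i\int_{E_i}u(T_i-x)\,dx ,
\end{equation}
with equality if the sample is exact. Moreover, there is $k\ge1$ such that $k^{-1}p(r-k)\le v(r)\le k\,p(r+k)$ for $r\ge k$.
\end{lem}

\begin{proof}
Fix $T$. The Borel sets $\{x\tq T\cap(x+B_r)=Q\}$ form a countable partition of $\R^d$, and on each of them $(T-x)\cap B_r=Q-x$. So $x\mapsto(T-x)\cap B_r$ is piecewise injective and measure preserving. This gives \eqref{eq:sample} and its equality case. It also shows that any sample can be made exact, by listing the pieces and discarding repetitions.

Let $k$ bound the diameters of the tiles. Choose tilings $T_i\in\Xi_0$ representing the $p(r+k)$ patches of radius $r+k$, and let $E_i$ be the tile of $T_i$ at the origin. This is a sample of radius $r$. Thus $\Gamma_r$ is a Borel set, and the upper bound follows. For the lower bound, let $\eps$ be such that each tile contains in its interior the $\eps$-ball about its marked point. For $T\in\Xi_0$ and $x\in B_\eps$, the patch $(T-x)\cap B_r$ determines $x$ and $T\cap B_{r-\eps}$. Hence $v(r)\ge|B_\eps|\,p(r-\eps)$. It remains to enlarge $k$.
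\end{proof}

For the suspension of a $\Z^d$-subshift and the supremum norm, one has
\begin{equation}\label{eq:words}
 v(n/2)=P(n+1),
\end{equation}
where $P(n)$ counts the cubic words of side $n$. Indeed, almost every window of side $n$ meets $n+1$ unit cubes in each direction.

\subsection{Repetitivity}

Let $\Rep(r)\in[0,\infty]$ be the infimum of the numbers $R$ such that, for all $T,T_0\in\Omega$, some $x\in B_R$ satisfies $T-x=_rT_0$. It is finite for all $r$ if and only if $\Omega$ is repetitive. Restricting $T$ and $T_0$ to a transversal, as in~\cite{Jul}, changes the argument and the value of $\Rep$ by bounded amounts.

\section{Homotopy equivalences between tiling spaces}

\subsection{Statement of the results}

Let $\Omega$ and $\Omega'$ be tiling spaces of $\R^d$. Each comes with its own norm, and operator norms refer to these. Objects attached to $\Omega'$ carry a prime.

By Proposition~\ref{prop:cocycle} below, a continuous map $f:\Omega\to\Omega'$ has a cocycle $f_T$, and for each invariant probability measure $\mu$ the formula
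\[
 A_\mu x=\int_\Omega f_T(x)\,d\mu(T)
\]
defines a linear map. We put $\A(f)=\{A_\mu\tq\mu\text{ ergodic}\}$.

\begin{thm}\label{thm:main}
Let $f:\Omega\to\Omega'$ be a homotopy equivalence. The elements of $\A(f)$ are invertible, and the numbers
\[
 c=\inf|\det A|,\quad C=\sup|\det A|,\quad m=\inf\nr A^{-1},\quad M=\sup\nr{A^{-1}},
\]
taken over $A\in\A(f)$, are positive and finite. For $0<\eps<\min(c,m)$ and all large $r$,
\[
 (c-\eps)\,v\big((m-\eps)r\big)\le v'(r)\le(C+\eps)\,v\big((M+\eps)r\big).
\]
\end{thm}

By Lemma~\ref{lem:sample}, this contains \eqref{eq:julien}.

\begin{thm}\label{thm:repet}
In the same situation, for $0<\eps<\min(m,M^{-1})$ there is $k$ such that for all large $r$,
\[
 (M^{-1}-\eps)\,\Rep\big((m-\eps)r\big)-k\le\Rep'(r)\le(m^{-1}+\eps)\,\Rep\big((M+\eps)r\big)+k .
\]
\end{thm}

\begin{cor}\label{cor:ue}
Suppose that $\A(f)$ is a single matrix $A$, as is the case if $\Omega$ is uniquely ergodic. Use for $\Omega'$ the norm whose balls are $B'_r=AB_r$. Then for $0<\eps<1$ and all large $r$,
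\[
 (1-\eps)\,v\big((1-\eps)r\big)\le\frac{v'(r)}{|\det A|}\le(1+\eps)\,v\big((1+\eps)r\big).
\]
Thus $v(r)\sim\lambda r^\alpha$ implies $v'(r)\sim|\det A|\lambda r^\alpha$. The lower and upper limits of $v(r)/|B_r|$, and those of $\Rep(r)/r$, are the same for both spaces. In particular, $\liminf P(n)/n$ and $\limsup P(n)/n$ are flow invariants of uniquely ergodic $\Z$-subshifts.
\end{cor}

\begin{proof}
Here $m=M=1$, $c=C=|\det A|$ and $|B'_r|=|\det A|\,|B_r|$. In dimension one all norms are proportional, so the limits of $v(r)/|B_r|$ do not depend on the norm, and \eqref{eq:words} applies.
\end{proof}

The next two propositions show that these statements are sharp. Call a quadruple $(c_1,C_1,m_1,M_1)$ of positive numbers \emph{valid} for $f$ if
\[
 c_1v(m_1r)\le v'(r)\le C_1v(M_1r)\quad\text{for all large } r .
\]

\begin{prop}\label{prop:opt}
\begin{enumerate}
\item Let $0<\theta_1\le\theta_2$. There is a homeomorphism between aperiodic repetitive tiling spaces of $\R$, with $(c,C,m,M)=(\theta_1,\theta_2,\theta_2^{-1},\theta_1^{-1})$, for which every valid quadruple satisfies
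\begin{equation}\label{eq:opt}
 c_1\le c,\qquad C_1\ge C,\qquad m_1\le m,\qquad M_1\ge M .
\end{equation}
\item Fix $d$, the two norms, and a non-empty finite set $\A\subset GL_d(\R)$. A quadruple which is valid for all homeomorphisms $h$ with $\A(h)=\A$ satisfies \eqref{eq:opt}.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:counter}
There are flow equivalent, minimal, aperiodic $\Z$-subshifts $X$ and $Y$ such that $\liminf P_X(n)/n=3<\liminf P_Y(n)/n$.
\end{prop}

The first part of the last theorem proves the conjecture which closes~\cite{Jul}.

\begin{thm}\label{thm:rigid}
\begin{enumerate}
\item Every homeomorphism $h:\Omega\to\Omega'$ is isotopic to a homeomorphism $h'$ which is a local map. The image under $h'$ of any canonical transversal is a canonical transversal.
\item If $\Omega$ is aperiodic, every homotopy equivalence $\Omega\to\Omega'$ is homotopic to a homeomorphism which is a local map.
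\end{enumerate}
\end{thm}

\subsection{Continuous maps and their cocycles}

For homeomorphisms of aperiodic repetitive spaces, the cocycle below was studied in~\cite{Jul}; see also~\cite{JS}. A lifting argument allows for periodic tilings.

\begin{prop}\label{prop:cocycle}
Let $f:\Omega\to\Omega'$ be continuous. There is a unique continuous map $(T,x)\mapsto f_T(x)$ with $f_T(0)=0$ and $f(T-x)=f(T)-f_T(x)$. It satisfies
\begin{equation}\label{eq:cocycle}
 f_T(x+y)=f_T(x)+f_{T-x}(y),\qquad(g\circ f)_T=g_{f(T)}\circ f_T .
\end{equation}
The maps homotopic to $f$ are the maps $f-s$ with $s$ continuous, and
\begin{equation}\label{eq:cobord}
 (f-s)_T(x)=f_T(x)+s(T-x)-s(T).
\end{equation}
Each $A_\mu$ is linear and only depends on the homotopy class of $f$.
\end{prop}

\begin{proof}
Let $\gamma:Y\times[0,1]\to\Omega'$ be continuous, where $Y$ is any space. We claim that $\gamma(y,t)=\gamma(y,0)-\sigma(y,t)$ for a unique continuous $\sigma$ with $\sigma(y,0)=0$. Uniqueness holds, for each $y$ separately, because groups of periods are discrete. For existence near a point of $Y$, subdivide $[0,1]$ so that, on a neighbourhood of this point, each subinterval is mapped into one box. A path in a box $Z-U$ has constant component in $Z$. So $\sigma$ is obtained by adding the increments of the coordinates.

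Applied to $\gamma((T,x),t)=f(T-tx)$, the claim gives $f_T(x)$. Applied to a homotopy starting at $f$, it gives $s$; conversely, $f-ts$ is a homotopy. The map $f_T$ is unique, again by discreteness of the periods, and \eqref{eq:cocycle} and \eqref{eq:cobord} follow from uniqueness. Integrating these identities proves the last sentence.
\end{proof}

In particular, if $h$ is a homeomorphism, then $h_T$ is a homeomorphism of $\R^d$ with inverse $(h^{-1})_{h(T)}$.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item If $f$ is local, there is $\rho$ such that, whenever $R\ge0$ and $T_1=_{R+\rho}T_2$, the maps $f_{T_1}$ and $f_{T_2}$ coincide on $B_R$, and the tilings $f(T_1)$ and $f(T_2)$ agree on $f_{T_1}(B_R)$.
\item If a homeomorphism $h$ is local, so is $h^{-1}$, and $h$ sends canonical transversals to canonical transversals.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\rho$ be such that $T_1=_\rho T_2$ implies $f(T_1)=_1f(T_2)$. If $T_1=_{R+\rho}T_2$, then
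\[
 f(T_1)-f_{T_1}(x)=_1f(T_2)-f_{T_2}(x)\qquad(x\in B_R).
\]
The subset of $B_R$ where $f_{T_1}=f_{T_2}$ is closed and contains $0$. If it contains $x$, then $f(T_1)$ and $f(T_2)$ agree on $f_{T_1}(x)+B'_1$. For $x'$ near $x$, a tile $t\in f(T_1)$ containing $f_{T_1}(x')$ then belongs to $f(T_2)$, and so does $t-f_{T_1}(x')+f_{T_2}(x')$. By \eqref{eq:sep}, $f_{T_1}(x')=f_{T_2}(x')$. The subset is therefore open, hence equal to $B_R$. Both assertions follow.

(2) Suppose that $h(T_n)=_nh(S_n)$, while $T_n$ and $S_n$ disagree on a fixed ball. After extraction, both sequences have the same limit, so $S_n=_{r_n}T_n-x_n$ with $x_n\to0$ and $r_n\to\infty$. Since $h$ is local, $h(T_n)=_1h(T_n)-h_{T_n}(x_n)$ for large $n$. By \eqref{eq:sep}, $h_{T_n}(x_n)=0$, so $x_n=0$: a contradiction. Thus $h^{-1}$ is local.

If $\Xi$ is a canonical transversal, $h(\Xi)$ is consequently a local set, and
\[
 \{y\tq h(T)-y\in h(\Xi)\}=h_T\big(\{x\tq T-x\in\Xi\}\big).
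\]
By \eqref{eq:cocycle} and compactness, $h_T$ and its inverse are uniformly continuous on $\R^d$. So $h_T$ preserves relative density and uniform discreteness.
\end{proof}

\subsection{Strategy for the proofs}

After a homotopy, $f$ is local and differentiable along orbits. It then induces a surjection $\Gamma_R\to\Gamma'_r$ as soon as $R$ is slightly larger than $Mr$, and $v'(r)$ is at most the integral of the Jacobian over $\Gamma_R$. Two difficulties remain. The map $f_T$ may fold, which makes this integral too large; we therefore count only one preimage of each point. Also, the measure on $\Gamma_R$ is not translation invariant, so no ergodic theorem applies to it. It turns out that the Jacobian can be replaced by its averages along orbits, at the cost of a bounded increase of $R$.

Theorem~\ref{thm:rigid} is not used in this argument. Its proof relies on the deformation theorem of Edwards and Kirby.

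\section{An approximation lemma}

Call $f:\Omega\to\Omega'$ \emph{regular} if it is local, each $f_T$ is of class $C^1$, and the derivative $Df(T)$ of $f_T$ at $0$ is continuous in $T$. The derivative of $f_T$ at $x$ is then $Df(T-x)$, and $Df$ is local by Lemma~\ref{lem:local}. The following lemma is a variant of the theorem of Rand and Sadun~\cite{RS}, who take for $\Omega$ the hull of a non-periodic tiling.

\begin{lem}\label{lem:approx}
Every continuous map $f:\Omega\to\Omega'$ is homotopic to a regular map.
\end{lem}

\begin{proof}
Cover $\Omega$ by finitely many boxes $W_i$ such that $f(W_i)$ lies in a box of $\Omega'$, with coordinate $\pi_i$. Take smooth bump functions of the coordinates of the $W_i$ and normalise them. This gives a partition of unity $(\psi_i)$ by local functions, smooth along orbits, with $\psi_i$ compactly supported in $W_i$. Put
\[
 s(T)=-\sum_i\psi_i(T)\,\pi_i(f(T)),\qquad\tilde f=f-s .
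\]
The sums below run over the indices $i$ such that $T\in W_i$; the other $\psi_i$ vanish near $T$. For small $x$, one has $\pi_i(f(T-x))=\pi_i(f(T))+f_T(x)$, so that \eqref{eq:cobord} gives
\[
 \tilde f_T(x)=\sum_i\big(\psi_i(T)-\psi_i(T-x)\big)\,\pi_i(f(T)).
\]
Hence $\tilde f_T$ is smooth near $0$, and so everywhere by \eqref{eq:cocycle}, and $D\tilde f$ is continuous.

Suppose that $T_n=_nS_n$, while $\tilde f(T_n)$ and $\tilde f(S_n)$ disagree on a fixed ball. We may assume that $T_n$ and $S_n$ tend to a tiling $T$. There are $y_n\to0$ such that $f(T_n)$ agrees with $f(T)-y_n$ on larger and larger balls, and then $\pi_i(f(T_n))=\pi_i(f(T))+y_n$. So $\tilde f(T_n)$ agrees on larger and larger balls with
\[
 f(T)+\sum_i\psi_i(T_n)\,\pi_i(f(T)).
\]
The same holds for $S_n$, and $\psi_i(S_n)=\psi_i(T_n)$ for large $n$. This contradiction shows that $\tilde f$ is local.
\end{proof}

\begin{lem}\label{lem:qi}
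Let $f:\Omega\to\Omega'$ and $g:\Omega'\to\Omega$ be regular and homotopy inverse to each other. Then $f$ and all the $f_T$ are onto, and there are $L\ge1$ and $\delta\ge0$ such that for all $T,x,y$,
\begin{gather}
 \nr{g_{f(T)}(f_T(x))-x}\le\delta,\label{eq:inverse}\\
 L^{-1}\nr{f_T(x)-f_T(y)}\le\nr{x-y}\le L\nr{f_T(x)-f_T(y)}+\delta .\label{eq:qi}
\end{gather}
\end{lem}

\begin{proof}
Since $g\circ f=\id-s$ with $s$ bounded, \eqref{eq:inverse} follows from \eqref{eq:cocycle} and \eqref{eq:cobord}. Let $L$ bound $\nr{Df}$ and $\nr{Dg}$. Then \eqref{eq:qi} holds for $y=0$, hence for all $y$ by \eqref{eq:cocycle}.

Likewise, $f_{g(T')}\circ g_{T'}$ is at bounded distance from the identity, so it is onto by Brouwer's theorem. Thus $f_{g(T')}$ is onto. Every $T$ is a translate of $g(f(T))$, so $f_T$ is onto by \eqref{eq:cocycle}. This means that $f$ maps orbits onto orbits. As every $T'$ is a translate of $f(g(T'))$, the map $f$ is onto.
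\end{proof}

\section{Proof of the theorems on complexity and repetitivity}

Until Section~\ref{ssec:opt}, $f$ and $g$ are as in Lemma~\ref{lem:qi}. This is no restriction, by Lemma~\ref{lem:approx} and the homotopy invariance of $\A(f)$.

\subsection{Preliminary lemmas}

For a function $u$ on $\Omega$, write $\av u\ell(T)=|B_\ell|^{-1}\int_{B_\ell}u(T-z)\,dz$. The first two lemmas are standard ergodic theory; for the second, compare~\cite{BD}.

\begin{lem}\label{lem:average}
Let $u$ be a bounded, Borel, local function with values in a finite-dimensional normed space. Then
\[
 \limsup_{\ell\to\infty}\ \sup_T\nr{\av u\ell(T)}\le\sup_{\mu\text{ ergodic}}\Big\lVert\int u\,d\mu\Big\rVert .
\]
\end{lem}

\begin{proof}
The function $\av u1$ is local and continuous along orbits, hence continuous. Replacing $u$ by it does not change the integrals, and changes $\av u\ell$ by $o(1)$ uniformly. So assume that $u$ is continuous. If $\ell_n\to\infty$, any weak limit of the uniform measures on $T_n-B_{\ell_n}$ is invariant. Thus every limit point of $\av u{\ell_n}(T_n)$ is the integral of $u$ for an invariant measure, and the ergodic decomposition concludes.
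\end{proof}

\begin{lem}\label{lem:growth}
\begin{enumerate}
\item For $\eps>0$ there is $k$ such that, for all $T$ and $x$,
\[
 \nr{f_T(x)}\le\Big(\sup_{A\in\A(f)}\nr A+\eps\Big)\nr x+k .
\]
\item If $\mu$ is ergodic, then $f_T(x)=A_\mu x+o(\nr x)$ as $x\to\infty$, for $\mu$-almost every $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $f_T(x)=\int_0^1Df(T-tx)\,x\,dt$, we have $A_\mu=\int Df\,d\mu$.

(1) The map $x\mapsto|B_\ell|^{-1}\int_{B_\ell}f_T(x+z)\,dz$ is within $L\ell$ of $f_T$, and its derivative is $\av{Df}\ell(T-x)$. Choose $\ell$ by Lemma~\ref{lem:average} and take $k=2L\ell$.

(2) The maps $\Phi_r(x)=f_T(rx)/r$ fix $0$, are $L$-Lipschitz, and have derivative $Df(T-rx)$. By Wiener's ergodic theorem, for almost every $T$, the mean of this derivative tends to $A_\mu$ on each rational rectangle with a corner at the origin. The indicators of these rectangles span a dense subspace of $L^1(\R^d)$. So the derivative tends weakly to $A_\mu$, and $\Phi_r\to A_\mu$ uniformly on compact sets.
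\end{proof}

We now discard the folds. By Lemma~\ref{lem:qi}, the fibres of $f_T$ are non-empty compact sets of diameter at most $\delta$. Put $\chi(T)=1$ if $0$ is the lexicographically smallest point of $f_T^{-1}(0)$, and $\chi(T)=0$ otherwise. The function $\chi$ is local by Lemma~\ref{lem:local}. It is Borel, since $\{\chi=0\}$ is the projection of a $\sigma$-compact subset of $\Omega\times\R^d$. By \eqref{eq:cocycle}, $\chi(T-x)=1$ exactly when $x$ is the smallest point of its fibre. Therefore
\begin{equation}\label{eq:bij}
 f_T:\{x\tq\chi(T-x)=1\}\longrightarrow\R^d\quad\text{is a bijection,}
\end{equation}
and $f$ maps $\{\chi=1\}$ onto $\Omega'$. Define a bounded, Borel, local function by
\[
 J(T)=\chi(T)\,|\det Df(T)| .
\]

\begin{lem}\label{lem:jac}
If $\mu$ is ergodic, then $A_\mu$ is invertible and $\int J\,d\mu=|\det A_\mu|$. Furthermore, $\A(g)=\{A^{-1}\tq A\in\A(f)\}$.
\end{lem}

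\begin{proof}
Write $A=A_\mu$. It is injective by \eqref{eq:qi} and Lemma~\ref{lem:growth}(2). Let $\nu=f_*(J\mu)$. Almost every $T$ satisfies Lemma~\ref{lem:growth}(2), as well as the ergodic theorem for all the functions $J\cdot(\phi\circ f)$ with $\phi\in C(\Omega')$. Fix such a $T$, and let
\[
 E_r=f_T\big(\{x\in B_r\tq\chi(T-x)=1\}\big).
\]
By \eqref{eq:bij} and the estimate $f_T(x)=Ax+o(\nr x)$, for $0<\eps<1$ and large $r$ we have $AB_{(1-\eps)r}\subset E_r\subset AB_{(1+\eps)r}$. The area formula gives
\[
 \int_{B_r}J(T-x)\,\phi(f(T-x))\,dx=\int_{E_r}\phi(f(T)-y)\,dy .
\]
Dividing by $|B_r|$, we obtain
\[
 \int\phi\,d\nu=|\det A|\,\lim_{r\to\infty}\frac1{|AB_r|}\int_{AB_r}\phi(f(T)-y)\,dy .
\]
So $\nu$ is invariant, and its mass $\int J\,d\mu$ equals $|\det A|$.

By \eqref{eq:inverse} and the surjectivity of $f_T$, the tiling $T'=f(T)$ satisfies $g_{T'}(y)=A^{-1}y+o(\nr y)$. This Borel condition on $T'$ therefore holds $\nu$-almost everywhere, hence almost everywhere for some ergodic component of $\nu$. Lemma~\ref{lem:growth}(2), applied to $g$, shows that $A^{-1}\in\A(g)$. Exchanging $f$ and $g$ gives the other inclusion.
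\end{proof}

\begin{lem}\label{lem:window}
For $\eps>0$ and all large $r$, $T_1=_{(M+\eps)r}T_2$ implies $f(T_1)=_rf(T_2)$.
\end{lem}

\begin{proof}
Let $y\in B'_r$ and write $y=f_{T_1}(x)$. By Lemma~\ref{lem:jac}, $M$ is the supremum of the norms of the elements of $\A(g)$. By \eqref{eq:inverse} and Lemma~\ref{lem:growth}(1) for $g$,
\[
 \nr x\le\nr{g_{f(T_1)}(y)}+\delta\le(M+\eps/2)r+k+\delta=:R .
\]
Thus $B'_r\subset f_{T_1}(B_R)$. Lemma~\ref{lem:local}(1) applies once $R+\rho\le(M+\eps)r$.
\end{proof}

The last lemma is the substitute for invariance of the measure on $\Gamma_R$.

\begin{lem}\label{lem:transport}
If $u\ge0$ is Borel and only depends on $T\cap B_R$, then for all $\ell>0$,
\[
 \int_{\Gamma_R}u\le v(R+\ell)\,\sup_T\av u\ell(T).
\]
\end{lem}

\begin{proof}
Let $(T_i,E_i)$ be an exact sample of radius $R+\ell$, and let $z\in B_\ell$. Given $T$, we have $T+z=_{R+\ell}T_i-x$ for some $i$ and $x\in E_i$, whence $T=_RT_i-x-z$. So $(T_i,E_i+z)$ is a sample of radius $R$, and by \eqref{eq:sample},
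\[
 \int_{\Gamma_R}u\le\sum_i\int_{E_i}u(T_i-x-z)\,dx .
\]
Average over $z\in B_\ell$ and use $\sum_i|E_i|=v(R+\ell)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} on complexity}

The elements of $\A(f)$ and $\A(g)$ have norm at most $L$. By Lemma~\ref{lem:jac}, the four constants are positive and finite.

Let $r$ be large and $R=(M+\eps/2)r$. Then $T\cap B_R$ determines $\chi(T)$, $J(T)$ and, by Lemma~\ref{lem:window}, $f(T)\cap B'_r$. Take an exact sample $(T_i,E_i)$ of radius $R$, and set $E_i^*=\{x\in E_i\tq\chi(T_i-x)=1\}$.

Any $T'\in\Omega'$ equals $f(T)$ for some $T$ with $\chi(T)=1$. We have $T=_RT_i-x$ for some $i$ and $x\in E_i$. Then $x\in E_i^*$ and $T'=_rf(T_i)-f_{T_i}(x)$. In other words, the pairs $\big(f(T_i),f_{T_i}(E_i^*)\big)$ form a sample of radius $r$ for $\Omega'$. By Lemma~\ref{lem:sample} and the area formula,
\[
 v'(r)\le\sum_i|f_{T_i}(E_i^*)|=\sum_i\int_{E_i}J(T_i-x)\,dx=\int_{\Gamma_R}J .
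\]
By Lemmas~\ref{lem:average} and~\ref{lem:jac}, there is $\ell$, independent of $r$, such that $\av J\ell\le C+\eps$ everywhere. Lemma~\ref{lem:transport} now gives
\[
 v'(r)\le(C+\eps)\,v(R+\ell)\le(C+\eps)\,v\big((M+\eps)r\big)
\]
for large $r$, because $v$ is non-decreasing.

By Lemma~\ref{lem:jac}, the constants $C$ and $M$ of $g$ are $c^{-1}$ and $m^{-1}$. The upper bound for $g$, with a smaller $\eps$, is thus the lower bound for $f$.\qed

\subsection{Proof of Theorem~\ref{thm:repet} on repetitivity}

Let $r$ be large and $R>\Rep((M+\eps)r)$. Given two tilings of $\Omega'$, write them $f(T)$ and $f(T_0)$. There is $x\in B_R$ with $T-x=_{(M+\eps)r}T_0$. By Lemma~\ref{lem:window}, $f(T)-f_T(x)=_rf(T_0)$. By Lemma~\ref{lem:growth}(1), $\nr{f_T(x)}\le(m^{-1}+\eps)R+k$. This proves the upper bound. The lower bound is the upper bound for $g$, with a smaller $\eps$.\qed

\subsection{Proof of Proposition~\ref{prop:opt} on optimality}\label{ssec:opt}

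In dimension one, we write $V(t)=v(t/2)$ for the complexity of a window of length $t$. Given a sequence of substitutions $(\sigma_k)$, let $X_k$ be the subshift generated by the words $\sigma_k\sigma_{k+1}\cdots\sigma_j(x)$, where $j\ge k$ and $x$ is a letter. Its elements are the shifts of the sequences in $\sigma_k(X_{k+1})$, and the words $\sigma_k(x)$ are called \emph{blocks}. In the examples below, each block contains every letter, so the $X_k$ are minimal.

\medskip\noindent(1)
Take five letters: $\la,\la'$ of type $1$, and $\lb,\lb',\sharp$ of type $2$. At step $k\ge1$, type $1$ is \emph{active} if $k$ is odd, and type $2$ if $k$ is even. Let $u_k$ be a de Bruijn word of order $k$, on $\{\la,\la'\}$ or on $\{\lb,\lb'\}$ according to the active type: it has length $2^k$, and its cyclic subwords of length $k$ are distinct. Fix a large integer $q$, and put
\[
 \sigma_k(x)=w\,x\,\la\,\la'\,\lb\,\lb'\,\sharp .
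\]
Here $w=u_k^q$ if $x$ has the active type; otherwise $w$ is $\la^{q2^k}$ or $\lb^{q2^k}$, according to the type of $x$.

Turn the sequences of $X_1$ into tilings by giving each letter a length which only depends on its type. A \emph{level-$k$ tile} $\sigma_1\cdots\sigma_{k-1}(x)$ has a number $L_k$ of letters which is independent of $x$, and a length $\lambda_{k,i}$ which only depends on the type $i$ of $x$. From one level to the next, the vector $(\lambda_{k,1},\lambda_{k,2})/L_k$ is multiplied by a stochastic matrix whose off-diagonal entries are at most $3/(q2^k)$. The product of these matrices converges to a matrix within $O(1/q)$ of the identity. For $q$ large, we can therefore choose positive lengths such that $\lambda_{k,i}/L_k\to\theta_i$.

Let $\Omega'$ be the tiling space with these lengths, $\Omega$ the one with unit lengths, and $h:\Omega\to\Omega'$ the homeomorphism which stretches each tile affinely. For every $k$, it stretches level-$k$ tiles by the factors $\lambda_{k,i}/L_k$. Hence $\A(h)\subset[\theta_1,\theta_2]$.

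Consider either space, and let $V_k$ be the complexity of the corresponding space of tilings by level-$k$ tiles. The letter $\sharp$ marks the ends of the blocks, and $x$ can be read in $\sigma_j(x)$. So a level-$k$ tile is recognised from a neighbourhood of size $O(L_1+\dots+L_k)=O(L_k)$. Transferring samples from one space to the other, we get
\[
 V_k\big(t-O(L_k)\big)\le V(t)\le V_k(t).
\]
Let $\lambda$ be the length of the level-$k$ tiles of active type, and let $L_k\le t=O(k^2L_k)$. The windows of length $t$ which meet the last six letters of a block $\sigma_k(x)$, or lie in a power of $\la$ or $\lb$, contribute $O(t)$ to $V_k(t)$. So $V_k(t)$ is, up to $O(t)$, the complexity of the periodic tiling $\cdots u_ku_k\cdots$ with tiles of length $\lambda$. For $t=n\lambda$ the latter equals $\lambda\,2^{\min(n+1,k)}$.

Let $k\to\infty$ with fixed active type $i$, and let $\theta=\lim\lambda/L_k$. Thus $\theta=1$ for $\Omega$ and $\theta=\theta_i$ for $\Omega'$. For every fixed $\tau>0$ we obtain
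\[
 \log_2\frac{V(\tau\sqrt k\,L_k)}{L_k}\sim\frac{\tau\sqrt k}{\theta},\qquad V(\tau k^2L_k)\sim\theta\,2^kL_k .
\]
In particular $V$ is unbounded, so these minimal spaces are aperiodic. For a valid quadruple, the first estimate forces $m_1\le\theta_i^{-1}\le M_1$, and the second forces $c_1\le\theta_i\le C_1$, for $i=1,2$. Together with Theorem~\ref{thm:main} and the inclusion $\A(h)\subset[\theta_1,\theta_2]$, this identifies $(c,C,m,M)$ and proves \eqref{eq:opt}.

\medskip\noindent(2)
Let $\Omega$ be a disjoint union of tiling spaces $\Omega_A$, $A\in\A$, with distinct labels, and let $h$ apply the linear map $A$ to the tilings of $\Omega_A$. Then $\A(h)=\A$. Fix $A\in\A$, and take for all the other components the orbit of the periodic tiling by unit cubes.

If $\Omega_A$ is the orbit of a periodic tiling by very large cubes, then $v$ and $v'$ are constant, and $v'/v$ is as close to $|\det A|$ as we wish. So $c_1\le|\det A|\le C_1$.

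Now let $\omega$ be a non-zero linear form. Take a lattice tiling by parallelepipeds which fill the layers $n\le\omega\le n+1$, $n\in\Z$. Let $\Omega_A$ consist of its translates, each layer being painted freely in one of two colours. Then
\[
 \log_2v(r)=2r\nr\omega+O(1),\qquad\log_2v'(r)=2r\nr{\omega\circ A^{-1}}+O(1).
\]
Hence $m_1\le\nr{\omega\circ A^{-1}}/\nr\omega\le M_1$. The extreme values of this ratio are $\nr A^{-1}$ and $\nr{A^{-1}}$.\qed

\subsection{Proof of Proposition~\ref{prop:counter}}

For $k\ge0$, let $n_k=2^{k+3}$ and
\[
 \sigma_k(\la)=\la^{n_k}\lb^2,\qquad\sigma_k(\lb)=\la^2\lb^{n_k}.
\]
Let $X=X_0$. Give the letters lengths $(\alpha_0,\beta_0)=(1,1)$ or $(1,2)$. The two tiling spaces are homeomorphic, and the first is the suspension of $X$. In the second, cut each long tile into two unit tiles with two new labels. This does not change $V$, and produces the suspension of a minimal subshift $Y$. By \eqref{eq:words}, it is enough to compute $\liminf V(t)/t$ in both cases.

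We use the method of bispecial words~\cite{Cas}. Write $|w|$ for the geometric length of a word. If $w$ has $e$ extensions $xwy$, $e_-$ extensions $xw$ and $e_+$ extensions $wy$ in the language, put $\iota(w)=e-e_--e_++1$. This vanishes unless $e_-=e_+=2$. The positions in which a window of length $t$ meets exactly the tiles of $xwy$ have measure
\[
 (t-|w|)_+-(t-|xw|)_+-(t-|wy|)_++(t-|xwy|)_+ ,
\]
and those in which it meets only the tile $x$ have measure $|x|-t+(t-|x|)_+$. All four words of two letters occur, so summing gives
\begin{equation}\label{eq:bispecial}
 V(t)=\alpha_0+\beta_0+2t+\sum_{w\text{ non-empty}}\iota(w)\,(t-|w|)_+ .
\end{equation}

In $X_k$, runs have length $2$ or $n_k$, and $\lb\la$ occurs exactly at the junctions of blocks. Among the words without $\lb\la$, those with $\iota\ne0$ are therefore
\[
 \text{the empty word},\ \la^2,\ \lb^2\quad(\iota=1);\qquad\la^{n_k-1},\ \lb^{n_k-1},\ \la^2\lb^2\quad(\iota=-1).
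\]
The longest common suffix of the two blocks is $\lb^2$, and their longest common prefix is $\la^2$. So a word which contains $\lb\la$ and has $e_-=e_+=2$ is of the form $w=\lb^2\sigma_k(u)\la^2$. Moreover, $xwy$ occurs in $X_k$ if and only if $xuy$ occurs in $X_{k+1}$. Thus the words of $X$ with $\iota\ne0$ correspond to the six words above, taken at each level $k\ge0$.

Define $\alpha_{k+1}=n_k\alpha_k+2\beta_k$, $\beta_{k+1}=2\alpha_k+n_k\beta_k$, and $\gamma_k=2\sum_{j<k}(\alpha_j+\beta_j)$. The word $\la^i\lb^j$ at level $k$ produces a word of $X$ of length $\gamma_k+i\alpha_k+j\beta_k$. In \eqref{eq:bispecial}, the term of $\la^2\lb^2$ at level $k$ cancels that of the empty word at level $k+1$. What remains is
\[
 V(t)=4t-\sum_{k\ge1}\big(|I_k\cap[0,t]|+|I'_k\cap[0,t]|\big)+O(1),
\]
where $I_k=[\gamma_{k-1}+(n_{k-1}-1)\alpha_{k-1},\ \gamma_k+2\alpha_k]$, and $I'_k$ is defined likewise with $\beta$. Now
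\[
 \frac{\beta_k-\alpha_k}{\beta_k+\alpha_k}=\frac{\beta_0-\alpha_0}{\beta_0+\alpha_0}\prod_{j<k}\frac{n_j-2}{n_j+2},
\]
so $\beta_k/\alpha_k$ has a limit $\kappa$, with $\kappa=1$ for $X$ and $1<\kappa<2$ for $Y$. Also $\alpha_{k-1}$ and $\gamma_k$ are $o(\alpha_k)$. After division by $\alpha_k$, the intervals $I_k$ and $I'_k$ tend to $[1,2]$ and $[\kappa,2\kappa]$, while the earlier intervals shrink to $0$ and the later ones go to infinity. Therefore
\[
 \liminf_{t\to\infty}\frac{V(t)}t=4-\max_{t>0}\frac{|[1,2]\cap[0,t]|+|[\kappa,2\kappa]\cap[0,t]|}{t}=4-\frac{1+\kappa}{2\kappa},
\]
the maximum being reached at $t=2\kappa$. This equals $3$ for $X$ and exceeds $3$ for $Y$. Both subshifts are minimal with unbounded complexity, hence aperiodic.\qed

\section{Proof of the theorem on local maps}

In this section all norms are Euclidean.

\subsection{Preliminary lemmas}

We use the following case of \cite[Theorem~5.1]{EK}; see also~\cite{Sie}. It holds in every dimension. An embedding is an injective continuous map.

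\begin{thm}[Edwards--Kirby]\label{thm:EK}
Let $U\subset\R^d$ be open, $K\subset U$ compact, $D\subset\R^d$ closed, $D'$ a neighbourhood of $D$, and $\eps>0$. There exist $\eta\in(0,\eps)$ and a compact set $S\subset U$ with the following property. To each embedding $e:U\to\R^d$ with $\nr{e-\id}_\infty\le\eta$ one can associate embeddings $e^t:U\to\R^d$, $t\in[0,1]$, continuously in $(e,t)$ for the compact-open topology, so that:
\begin{enumerate}
\item $e^0=e$, and $e^1=\id$ on $K$;
\item $e^t=e$ outside $S$, and $\nr{e^t-\id}_\infty\le\eps$;
\item if $e=\id$ on $U\cap D'$, then $e^t=\id$ on $U\cap D$.
\end{enumerate}
\end{thm}

Note that $e^t(U)=e(U)$. Indeed, let $G\supset S$ be open with compact closure in $U$. A point $y\notin e(\partial G)$ lies in $e^t(G)$ if and only if the Brouwer degree $\deg(e^t,G,y)$ is non-zero, and this degree only depends on $e^t|_{\partial G}=e|_{\partial G}$.

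\begin{lem}\label{lem:uniform}
Given $\gamma,\eps>0$, there is $\eta>0$ with the following property. Let $K\subset B_3$ be compact, $U$ its open $\gamma$-neighbourhood, and $e:U\to\R^d$ an embedding with $\nr{e-\id}_\infty\le\eta$. Then there is an embedding $e'$ of $U$ with the same image, equal to $e$ outside a compact set and to $\id$ on $K$, with $\nr{e'-\id}_\infty\le\eps$.
\end{lem}

\begin{proof}
Fix a grid of closed cubes of diameter less than $\gamma/2$. Let $K_0$ be the union of the cubes meeting $K$, and $U_0\subset U$ its open $\gamma/2$-neighbourhood. Only finitely many pairs $(U_0,K_0)$ arise. Apply Theorem~\ref{thm:EK} to each of them, with $D$ empty, and extend $e^1$ by $e$.
\end{proof}

The next lemma is the usual marker argument of symbolic dynamics. What matters is that $N$ only depends on $d$.

\begin{lem}\label{lem:marker}
Let $N=21^d$, and let $\Omega$ be aperiodic with tiles of diameter less than $1$. There are local subsets $\Xi_1,\dots,\Xi_N$ of $\Xi_0$ such that, for each $T$, distinct points of $\{x\tq T-x\in\Xi_i\}$ are more than $10$ apart, and the union of these $N$ sets meets every open ball of radius $2$.
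\end{lem}

\begin{proof}
Cut $\Xi_0$ into the classes $Z_1,\dots,Z_n$ of the relation $=_\rho$. For large $\rho$, two occurrences of the same $Z_j$ in a tiling are more than $10$ apart: otherwise \eqref{eq:sep} and compactness would produce a tiling with a non-zero period. For $j=1,\dots,n$ in turn, keep the occurrences of $Z_j$ which are at distance at least $1$ from all points kept before. Give each of them the least colour not carried by a point kept before and lying within distance $10$. A ball of radius $10$ contains at most $21^d$ kept points, so $N$ colours suffice. Every marked point is within distance $1$ of a kept point, and each decision depends on a bounded patch. Let $\Xi_i$ be the set of tilings in which the origin is kept and has colour $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid} for homeomorphisms}

By Lemma~\ref{lem:approx}, $h=f-s$ with $f$ local and $s$ continuous. In view of Lemma~\ref{lem:local}(2), it is enough to deform $s$ into a local function, in such a way that $f-s$ remains a homeomorphism.

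Let $U$ be the open ball of radius $\eps_0$. Choose radii $\eps_0>\rho_0>\dots>\rho_n=\eps_0/2$ and cylinders $Z_1,\dots,Z_n$ such that the sets $Z_j-B_{\eps_0/2}$ cover $\Omega$. The sets
\[
 W_i(\rho)=\bigcup_{j\le i}(Z_j-B_\rho)
\]
are compact and local. Assume that $s$ is local on $W_{i-1}(\rho_{i-1})$, which is empty for $i=1$. We deform it so that it becomes local on $W_i(\rho_i)$. After $n$ steps the proof is complete.

For $\xi\in Z_i$, put
\[
 H_\xi(x)=f_\xi(x)+s(\xi-x)=h_\xi(x)+s(\xi),
\]
so that $h(\xi-x)=f(\xi)-H_\xi(x)$. This is a homeomorphism of $\R^d$, and both $H_\xi(x)$ and $H_\xi^{-1}(x)$ are continuous in $(\xi,x)$. Put also
\[
 D_\xi=\{x\in\overline U\tq\xi-x\in W_{i-1}(\rho_i)\},\qquad D'_\xi=D_\xi+B_{\rho_{i-1}-\rho_i}.
\]
These sets depend on a bounded patch of $\xi$, so there are finitely many of them. Let $\eta$ be suitable in Theorem~\ref{thm:EK} for $U$, $K=B_{\rho_i}$, $\eps=1$ and all the pairs $(D_\xi,D'_\xi)$.

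Cut $Z_i$ into the classes of the relation $=_R$, and choose a point $\xi_0$ in each class. For $\xi$ in the class of $\xi_0$, let $e_\xi=H_{\xi_0}^{-1}\circ H_\xi|_U$. If $R$ is large, then:
\begin{itemize}
\item $\nr{e_\xi-\id}_\infty\le\eta$, by uniform continuity;
\item $D_\xi=D_{\xi_0}$, and $f_\xi=f_{\xi_0}$ on $U$;
\item $e_\xi=\id$ on $U\cap D'_\xi$, because for $x$ in this set $\xi-x$ and $\xi_0-x$ lie in $W_{i-1}(\rho_{i-1})$, where $s$ is local.
\end{itemize}
Let $e_\xi^t$ be given by Theorem~\ref{thm:EK}. Define
\[
 s^t(\xi-x)=H_{\xi_0}(e_\xi^t(x))-f_\xi(x)\qquad(\xi\in Z_i,\ x\in U),
\]
and $s^t=s$ outside the box $Z_i-U$. Then $s^0=s$. The change takes place in a compact subset of the box, so $s^t(T)$ is continuous in $(t,T)$. On the box,
\[
 (f-s^t)(\xi-x)=h\big(\xi-e_\xi^{-1}(e_\xi^t(x))\big),
\]
and $e_\xi^{-1}\circ e_\xi^t$ is a bijection of $U$. So $f-s^t$ is a continuous bijection between compact spaces, that is, a homeomorphism.

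On $W_{i-1}(\rho_i)$ we have $s^1=s$, by item (3) of Theorem~\ref{thm:EK}. On $Z_i-B_{\rho_i}$ we have $s^1(\xi-x)=H_{\xi_0}(x)-f_{\xi_0}(x)$, which only depends on $x$ and on the class of $\xi$. Thus $s^1$ is local on two local sets, hence on their union $W_i(\rho_i)$.\qed

\subsection{Proof of Theorem~\ref{thm:rigid} for homotopy equivalences}

Let $f$ and $g$ be as in Lemma~\ref{lem:qi}. At a large scale, $f_T$ is close on each ball to a bi-Lipschitz homeomorphism. These homeomorphisms will be glued one colour at a time. Such a gluing scheme was used by Tukia and V\"ais\"al\"a~\cite{TV} for quasiconformal extension; here every choice has to be made by a local rule.

\paragraph{Choice of the constants.}
Let $N=21^d$, $\gamma=1/(2N)$ and $\rho_i=3-2i\gamma$, so that $\rho_N=2$. Let $\eta_N=\gamma/(4L)$. Given $\eta_i$, choose $0<\eta_{i-1}\le\eta_i/2$ such that Lemma~\ref{lem:uniform} holds with $\eps=\eta_i/(2L)$ and $\eta=2L\eta_{i-1}$.

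Shrinking the tilings of both spaces by a factor $R$ replaces $f_T(x)$ by $f_T(Rx)/R$. In \eqref{eq:qi}, this keeps $L$ and divides $\delta$ by $R$. We may therefore assume that the tiles have diameter less than $1$, that $\delta<\gamma/2$, and that
\begin{equation}\label{eq:model}
 \begin{gathered}
 \text{on } B_4, \text{ each } f_T \text{ is within } \eta_0\\
 \text{of an $L$-bi-Lipschitz homeomorphism of } \R^d .
 \end{gathered}
\end{equation}
Indeed, by Ascoli's theorem, any sequence of maps which fix $0$ and satisfy \eqref{eq:qi} with $\delta\to0$ has a subsequence converging locally uniformly to an $L$-bi-Lipschitz embedding of $\R^d$. Its image is open and closed, so it is onto.

Let $\Xi_i$ be given by Lemma~\ref{lem:marker}, and consider the open local sets
\[
 O_i(\rho)=\{\xi-x\tq\xi\in\Xi_1\cup\dots\cup\Xi_i,\ \nr x<\rho\}.
\]
Thus $O_0(\rho_0)$ is empty and $O_N(\rho_N)=\Omega$. Call a function $s:O\to\R^d$ on an open local set \emph{admissible} if it is continuous and local, and if for every $T$ the map
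\[
 x\longmapsto f_T(x)+s(T-x)
\]
is injective on $\{x\tq T-x\in O\}$. We construct by induction an admissible function $s_i$ on $O_i(\rho_i)$, with $\nr{s_i}\le\eta_i$.

\paragraph{The induction step.}
Suppose that $s_{i-1}$ is given, and write $O^-=O_{i-1}(\rho_{i-1}-\gamma)$. For $\xi\in\Xi_i$, let $K_\xi$ be the closure of $\{x\in B_3\tq\xi-x\in O^-\}$, and $U_\xi$ its open $\gamma$-neighbourhood. Then $U_\xi\subset B_4$ and $\xi-U_\xi\subset O_{i-1}(\rho_{i-1})$. Let $\phi_\xi$ be a homeomorphism approximating $f_\xi$ as in \eqref{eq:model}. The map
\[
 e_\xi(x)=\phi_\xi^{-1}\big(f_\xi(x)+s_{i-1}(\xi-x)\big),\qquad x\in U_\xi,
\]
is an embedding within $L(\eta_0+\eta_{i-1})\le2L\eta_{i-1}$ of the identity. Let $e'_\xi$ be given by Lemma~\ref{lem:uniform}. All the data used here depend on a bounded patch of $\xi$. We choose $\phi_\xi$ and $e'_\xi$ once for each of the finitely many such patches.

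Points of colour $i$ are more than $10$ apart, so $(\xi,x)\mapsto\xi-x$ is injective on $\Xi_i\times B_4$. Define $\tilde s$ on $O_{i-1}(\rho_{i-1})$ by
\[
 \tilde s(\xi-x)=\phi_\xi(e'_\xi(x))-f_\xi(x)\qquad(\xi\in\Xi_i,\ x\in U_\xi),
\]
and $\tilde s=s_{i-1}$ elsewhere. It is local and continuous along orbits, and its norm is at most $\eta_i/2+\eta_0\le\eta_i$. It is admissible: by \eqref{eq:cocycle}, the map $x\mapsto f_T(x)+s_{i-1}(T-x)$ has only been changed on disjoint open sets, on each of which it remains injective with the same image. Define also
\[
 \hat s(\xi-x)=\phi_\xi(x)-f_\xi(x)\qquad(\xi\in\Xi_i,\ \nr x<3).
\]
Since $e'_\xi=\id$ on $K_\xi$, the functions $\tilde s|_{O^-}$ and $\hat s$ coincide where both are defined. Together they form a continuous local function of norm at most $\eta_i$. Let $s_i$ be its restriction to $O_i(\rho_i)$.

To check injectivity, suppose that $f_T(x)+s_i(T-x)=f_T(y)+s_i(T-y)$. By \eqref{eq:qi},
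\[
 \nr{x-y}\le2L\eta_i+\delta<\gamma .
\]
Some point $z$, of colour at most $i$ in $T$, is at distance less than $\rho_i$ from $x$. Both $x$ and $y$ are then at distance less than $\rho_i+\gamma=\rho_{i-1}-\gamma$ from $z$. If the colour of $z$ is less than $i$, then $T-x$ and $T-y$ lie in $O^-$, and $x=y$ because $\tilde s$ is admissible. If the colour is $i$, the equation reads $\phi_{T-z}(x-z)=\phi_{T-z}(y-z)$, and again $x=y$. This completes the induction.

\paragraph{Conclusion.}
The map $h=f-s_N$ is local and homotopic to $f$. By \eqref{eq:cobord}, each $h_T$ is injective and at bounded distance from $f_T$. It is thus proper, and its image is open and closed, so it is onto. Since $f$ is onto, so is $h$.

The space $\Omega'$ is aperiodic. Indeed, if $y$ is a period of $T'$, then $g_{T'}(ny)$ is a period of $g(T')$ for all $n\in\Z$. It therefore vanishes, and \eqref{eq:qi} for $g$ forces $y=0$. Suppose finally that $h(T_1)=h(T_2)$. Since $g\circ h$ preserves each orbit, $T_2=T_1-x$ for some $x$. Then $h_{T_1}(x)$ is a period of $h(T_1)$, so it is zero, and $x=0$. Hence $h$ is a homeomorphism.\qed

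\section{Concluding remarks on orbit equivalence and deformations}

Homotopy equivalences are much easier to construct than homeomorphisms, because any interpolation will do. Here is one consequence.

\begin{cor}
Two free $\Z^d$-subshifts which are continuously orbit equivalent are flow equivalent.
\end{cor}

\begin{proof}
By assumption there is a homeomorphism $\phi:X\to Y$ with $\phi(\xi-n)=\phi(\xi)-a_\xi(n)$ and $\phi^{-1}(\zeta-n)=\phi^{-1}(\zeta)-b_\zeta(n)$, where $a$ and $b$ are continuous. By freeness they are cocycles, and $b_{\phi(\xi)}$ is the inverse of $a_\xi$. Extend $a_\xi$ and $b_\zeta$ to $\R^d$, multi-affinely on each unit cube. The same formulas then define maps $f$ and $g$ between the suspensions. We have $g\circ f=\id-s$, where $s(\xi-x)=b_{\phi(\xi)}(a_\xi(x))-x$ is well defined by the cocycle identity, and continuous. The same holds for $f\circ g$, so Theorem~\ref{thm:rigid}(2) applies.
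\end{proof}

Two questions are left open. First, aperiodicity is needed in our proof of Theorem~\ref{thm:rigid}(2), through Lemma~\ref{lem:marker}. Homotopy equivalent spaces containing periodic tilings satisfy Theorems~\ref{thm:main} and~\ref{thm:repet}, but we do not know whether they must be homeomorphic.

Second, a homeomorphism $h$ which is local can be seen as a deformation: by Lemma~\ref{lem:local}, the sets $h_T(t)$, $t\in T$, have finitely many shapes, and they form a tiling with the combinatorics of $T$. These tiles may have wild boundaries. To recover the polyhedral shape changes of~\cite{JS} without unique ergodicity, one would want $h_T$ to be piecewise affine, and the argument above does not provide this.

\end{document}
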